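\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calT}{\mathcal T}
\newcommand{\calD}{\mathcal D}

\begin{document}

\title[Homology of perfect complexes]{Prescribing the Homology of Indecomposable Perfect Complexes for a Self-Injective Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G70; Secondary 18G80, 16D50}
\keywords{Perfect complex, self-injective algebra, Auslander-Reiten triangle, stable category}

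\begin{abstract}
We show that, for a connected self-injective algebra of radical length at least 3 over any field, every module without projective summands is the degree zero homology of an indecomposable perfect complex of length at most 8. Length 4 is enough if the algebra has infinite representation type. In finite type with Coxeter number $h$, length $4+\lfloor 4/(h-2)\rfloor$ is enough. Each of these bounds is best possible. We also determine which objects of the bounded derived category are truncations of indecomposable perfect complexes, and we identify Webb's stabilization modules up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite dimensional self-injective algebra over a field $k$, with no semisimple summand. By a theorem of Wheeler \cite{Whe}, the Auslander-Reiten quiver of perfect complexes for $\Lambda$ is a union of components of shape $\ZZ A_\infty$. Webb proved that the degree zero homology in a component becomes constant far from the rim, and found the composition factors of the resulting \textit{stabilization module} \cite[Theorem 3.8]{Web}. He deduced that, if $\Lambda$ has radical length at least 3, the degree zero homology of an indecomposable perfect complex can have arbitrarily large dimension \cite[Theorem 5.1]{Web}. His complexes become longer as the dimension grows. In this paper we strengthen both results to descriptions of the modules up to isomorphism.

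Suppose that $\Lambda$ is connected and has radical length at least 3. Our main result is that \textit{every} module without projective summands is the degree zero homology of an indecomposable perfect complex, that this complex can be found on the rim, and that its length can be bounded independently of the module (Theorem~\ref{main}). To give the bound, put $h=\infty$ if $\Lambda$ has infinite representation type, and otherwise let $h$ be the Coxeter number of the Dynkin type of $\Lambda$. Then $h\ge3$, and the bound is
\begin{equation}\label{bound}
\ell(h)=4+\Bigl\lfloor\frac{4}{h-2}\Bigr\rfloor=
\begin{cases}8&h=3,\\ 6&h=4,\\ 5&h=5,6,\\ 4&7\le h\le\infty.\end{cases}
\end{equation}
For instance, four terms suffice for a block of a group algebra with non-cyclic defect groups. For every $h$ there is an algebra for which $\ell(h)$ cannot be lowered (Theorem~\ref{sharp}), although for particular algebras a smaller number may suffice. Homology can also be prescribed in any finite range of degrees. In fact every object of the bounded derived category with no perfect summand is a truncation of an indecomposable perfect complex (Theorem~\ref{truncation}).

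The stabilization module was identified in \cite{Web} when the complexes on the rim have length 1 or 2. We show that in all other cases it is the direct sum of the homology modules of a complex on the rim, twisted by powers of the Nakayama functor, and we give the homology of every complex in the component (Theorem~\ref{diagram}). This part is short, and the main result does not depend on it.

Several earlier results are close to ours. Over an algebraically closed field, Zhang and Han \cite{ZH} showed that the homology modules of the indecomposable objects of a bounded derived category have bounded dimension only for derived discrete algebras. We pass from complexes to chains of morphisms in the stable category, as Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP} do for monomorphism categories. A related reduction is applied to finiteness questions for extended module categories in \cite{Ext}. The cases in \eqref{bound} reflect the boundary between tame and wild for chains of invariant subspaces, studied by Simson \cite{Sim}, Ringel and Schmidmeier \cite{RS}, and Kussin, Lenzing and Meltzer \cite{KLM}. In particular, graded indecomposables of arbitrarily large support are constructed in \cite{RS} from nilpotency index 7 on. A theorem in the same spirit as ours, for persistence modules, is due to Buchet and Escolar \cite{BE}.

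\section{Preliminaries}

Modules are finitely generated, and $\Lambda$ is self-injective unless we say otherwise. We write $\nu$ for the Nakayama functor, which is then an autoequivalence of $\Lambda\text{-mod}$. Differentials lower degree. The \textit{length} of a perfect complex is $m-n+1$ if its minimal representative has extreme non-zero terms in degrees $n\le m$. The homology in these two degrees is non-zero \cite[Proposition 2.3]{Web}.

Let $\calT$ be the stable module category. It is a Krull-Schmidt triangulated category with shift $[1]=\Omega^{-1}$, and the Auslander-Reiten translate $\tau$ is an autoequivalence of it. We write $J$ for the radical of $\calT$.

\begin{lemma}\label{connected}
Let $\Lambda$ be connected of radical length at least 3. There is a number $L$ such that one can pass from any indecomposable object of $\calT$ to any other by a sequence of exactly $L$ non-zero morphisms between indecomposables. Every indecomposable object is the target of a non-zero morphism in $J$.
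\end{lemma}

\begin{proof}
For simple modules, call $S'$ a successor of $S$ if $\Ext^1(S,S')\ne0$. Consider a set of simple modules closed under successors. With $S$ it contains all composition factors of the projective cover $P_S$, including $\Soc P_S=\nu^{-1}S$. Being finite it is $\nu$-stable, so it also contains the composition factors of the injective hull $P_{\nu S}$ of $S$. It is therefore closed under predecessors, and so is empty or contains all simple modules.

It follows that any simple module can be reached from any other by taking successors. It also follows that no $P_S$ has length at most 2, since the set of such $S$ is closed under successors, the only candidate being $\nu^{-1}S$. Thus in a non-split extension $0\to S'\to U\to S\to0$ no term is projective.

A non-zero map between non-projective indecomposable modules, one of which is simple, is non-zero in $\calT$. Both statements follow on using the maps $S'\to U\to S$, the maps from the socle and to the top of a module, and identity maps.
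\end{proof}

\begin{definition}
A \textit{chain} is a finite sequence of composable morphisms in $\calT$, with no condition on the composites. Morphisms of chains are commutative ladders.
\end{definition}

Let $C$ be a complex of projective modules in degrees $\ge0$, with boundaries $B_i\subseteq C_i$, and put $K_i=C_i/B_i$. There are exact sequences
$$
0\to B_i\to C_i\to K_i\to0,\qquad 0\to H_i(C)\to K_i\to B_{i-1}\to0.
$$
The first identifies $B_i$ with $K_i[-1]$ in $\calT$. Putting $X_i(C)=K_i[i]$, we obtain from the second a triangle
\begin{equation}\label{triangle}
H_i(C)[i]\to X_i(C)\to X_{i-1}(C)\to H_i(C)[i+1].
\end{equation}
If $C$ lies in degrees $0,\dots,m$ then $X_i(C)=0$ for $i\ge m$, and we call $X_{m-1}(C)\to\cdots\to X_0(C)$ the \textit{chain of $C$}. The construction is an additive functor with respect to chain maps. We write $t_{\le b}C$ for the truncation $K_b\to C_{b-1}\to C_{b-2}\to\cdots$, which has the same homology as $C$ in degrees $\le b$. The next lemma is a variant for complexes of \cite[Theorem A]{GKKP}.

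\begin{lemma}\label{chains}
\begin{enumerate}
\item The chain of an indecomposable perfect complex is zero or has local endomorphism ring.
\item Let $P$ be a complex of projective modules in degrees $\ge0$, and suppose given a chain with $s$ terms ending in $X_b(P)$. There is a perfect complex $C$ in degrees $0,\dots,b+s$ with $t_{\le b}C=t_{\le b}P$, such that $X_{b+s-1}(C)\to\cdots\to X_b(C)$ is isomorphic to the given chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $C$ minimal, so that its ring of chain endomorphisms is local. It is enough to lift an endomorphism of the chain, given by stable maps $\phi_i:K_i\to K_i$, to a chain map $f$. Suppose $f$ has been defined below degree $i$, with $f_{i-1}$ preserving $B_{i-1}$ and inducing $\phi_{i-1}$. Let $\partial:K_i\to B_{i-1}$ be the surjection above, and represent $\phi_i$ by a module map. Then $f_{i-1}\partial-\partial\phi_i$ factors through a projective, and so equals $\partial\eta$ where $\eta$ factors through a projective. Let $f_i$ be a lift of $\phi_i+\eta$ to $C_i$.

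(2) Write the chain as $Y_{b+s-1}\to\cdots\to Y_b$ and put $Y_{b+s}=0$. Keep the terms of $P$ in degrees $\le b$, and keep $B_b$. Suppose $B_i\subseteq C_i$ has been constructed with $K_i[i]\cong Y_i$. Represent the shift by $-i-1$ of $Y_{i+1}\to Y_i$ by a module map $K_{i+1}\to B_i$, made surjective by adding a projective summand to $K_{i+1}$. Let $C_{i+1}\to K_{i+1}$ be a projective cover, with kernel $B_{i+1}$. The module $K_{b+s}$ is projective, so $B_{b+s}=0$ and the construction stops.
\end{proof}

\section{The homology of a quiver component up to isomorphism}

We begin by showing that the homology sequences of an Auslander-Reiten triangle nearly always split. Conditions under which they are exact, split or almost split are studied in \cite[Section 5]{DPW}, and the device of mapping a projective presentation into the triangle is taken from the proof of \cite[Proposition 6.1]{Web}.

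\begin{proposition}\label{split}
Let $\Lambda$ be any finite dimensional algebra, and let $A\to B\to C\to A[1]$ be an Auslander-Reiten triangle in $D^b(\Lambda\text{-mod})$ in which $C$ is a perfect complex of length at least 3. Then for every $i$ the sequence $0\to H_i(A)\to H_i(B)\to H_i(C)\to0$ is split exact.
\end{proposition}

\begin{proof}
Let $Q$ be a projective presentation of $H_i(C)$, placed in degrees $i+1$ and $i$. By projectivity there is a chain map $Q\to C$ inducing the identity on $H_i$. It is not split epi, because $C$ has length at least 3, so it factors through $B$. Hence $H_i(B)\to H_i(C)$ is split epi for every $i$, and the connecting maps vanish.
\end{proof}

Fix a complex $C(0)$ on the rim of a component, and let $C(0)\to C(1)\to\cdots$ be the ray starting there. Every complex in the component is a translate $\nu^jC(n)[-j]$. With $C(-1)=0$, the Auslander-Reiten triangles are the translates of
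\begin{equation}\label{mesh}
C(n)\to C(n+1)\oplus\nu^{-1}C(n-1)[1]\to\nu^{-1}C(n)[1]\to C(n)[1].
\end{equation}

\begin{theorem}\label{diagram}
Let $\Lambda$ be self-injective, and suppose that $C(0)$ has length at least 3.
\begin{enumerate}
\item For all $i$ and $n$ we have $H_i(C(n))\cong\bigoplus_{j=0}^n\nu^{-j}H_{i-j}(C(0))$.
\item The stabilization module of the component is $\bigoplus_{j\in\ZZ}\nu^jH_j(C(0))$.
\item On homology, irreducible morphisms directed towards the rim are split epi, and those directed away from the rim are split mono.
\end{enumerate}
\end{theorem}

\begin{proof}
Length increases with distance from the rim \cite[Corollary 4.1]{Web}, so Proposition~\ref{split} applies to every mesh. From \eqref{mesh} we get
$$
H_i(C(n+1))\oplus\nu^{-1}H_{i-1}(C(n-1))\cong H_i(C(n))\oplus\nu^{-1}H_{i-1}(C(n)),
$$
and (1) follows by induction and Krull-Schmidt cancellation. By (1), $H_0(\nu^mC(2m)[-m])$ is the sum of the $\nu^jH_j(C(0))$ with $|j|\le m$, which gives (2).

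For (3), complete an irreducible morphism $\pi$ directed towards the rim to a mesh with relation $\pi\iota+\iota'\pi'=0$. Here $\pi'$ is directed towards the rim and is closer to it, or has zero target. By induction $H_i(\pi')$ is split epi, so $H_i(\iota')$ factors through $H_i(\pi)$. Since $(H_i(\pi),H_i(\iota'))$ is split epi, so is $H_i(\pi)$. The other statement is dual.
\end{proof}

This completes the list of stabilization modules. For rims of length 1 and 2 they are, respectively, hearts $\Rad P/\Soc P$ of projectives and middle terms of Auslander-Reiten sequences \cite[Theorem 3.10 and Corollary 6.2]{Web}. In all other cases the stabilization module is decomposable.

\section{The radical of the stable category}

From now on $\Lambda$ is connected and self-injective, of radical length at least 3. For an object $X$ of $\calT$ we write
$$
\tau X\xrightarrow{u}X^-\xrightarrow{\sigma}X\xrightarrow{\omega}\tau X[1]
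\qquad\text{and}\qquad
X\xrightarrow{\rho}X^+\xrightarrow{v}\tau^{-1}X\to X[1]
$$
for the direct sums of the Auslander-Reiten triangles ending and starting at the indecomposable summands of $X$. For $n\ge0$, the morphisms to $X$ in $J^{n+1}$ are those of $\sigma J^n$, and the morphisms from $X$ in $J^{n+1}$ are those of $J^n\rho$. If $X$ is indecomposable, then $\omega$ factors through every non-zero morphism starting at $X$, and through every non-zero morphism ending at $\tau X[1]$. We refer to \cite{Hap} for these triangles.

\begin{definition}
Let $d$ be the supremum of the $n$ such that all the morphisms $\omega$ lie in $J^n$, and put $h=d+2$.
\end{definition}

By Lemma~\ref{connected} we have $X^-\ne0\ne X^+$ whenever $X\ne0$, so $d\ge1$. We will see shortly that $h$ is the number described in the introduction.

The next lemma is a form of the theorem of Igusa and Todorov on radical layers \cite{IT}. As we need it in the stable category we include a proof, which follows Iyama's method of ladders \cite{Iya}.

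\begin{lemma}\label{layers}
Let $n\le d$ be a non-negative integer. If $\rho x\in J^{n+1}$, or if $x\sigma\in J^{n+1}$, then $x\in J^n$.
\end{lemma}

\begin{proof}
Call a morphism $a:A\to B$ in $J$ \textit{special} if $a+c$ is isomorphic to $a$, as a chain, for every $c\in J^2(A,B)$. We prove by induction on $n$ that if $a$ is special and $ax\in J^{n+1}$, then $x$ is congruent modulo $J^n$ to a morphism $y$ with $ay=0$. This gives the first statement, because $\rho$ is special and a morphism killed by $\rho$ factors through a shift of some $\omega$. The second statement is dual.

The case $n=0$ is trivial. In general write $a=\sigma b$, and decompose $b:A\to B^-$ as the direct sum of an isomorphism and a radical morphism. Since $a$ is special we may replace the radical part by zero. Thus we may assume that $B^-=A_1\oplus A_2$, that $\sigma=(\sigma_1,\sigma_2)$, and that $a$ is the direct sum of $\sigma_1$ and a morphism with zero target. It is enough to treat $\sigma_1$, which is special by Krull-Schmidt cancellation. Let $u_1,u_2$ be the components of $u:\tau B\to B^-$.

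We claim that $u_2$ is special. Changing $u_2$ by an element of $J^2$ replaces $u$ by $u'=(1+c)u$ with $c\in J$. Put $\sigma'=\sigma(1+c)^{-1}$. Then $\sigma_1'-\sigma_1\in J^2$, so $\beta\sigma_1=\sigma'_1\alpha$ for automorphisms $\alpha$ of $A_1$ and $\beta$ of $B$. Extend $\alpha$ to an endomorphism $\gamma$ of $B^-$ with $\sigma'\gamma=\beta\sigma$, by lifting $\beta\sigma_2$ through $\sigma'$. By minimality $\gamma$ is invertible, and so $\gamma u=u'\delta$ for an automorphism $\delta$ of $\tau B$. As $\gamma$ preserves $A_1$, projection to $A_2$ gives $u_2\cong u_2'$, as claimed.

Now suppose $\sigma_1x\in J^{n+1}$. Then $\sigma_1x=\sigma z$ with $z\in J^n$, so that $x-z_1=u_1w$ and $-z_2=u_2w$ for some $w$. By induction $w\equiv y$ modulo $J^{n-1}$, where $u_2y=0$. Hence $x\equiv u_1y$ modulo $J^n$, and $\sigma_1u_1y=-\sigma_2u_2y=0$.
\end{proof}

Write $p_n(W,X)=\dim_kJ^n(W,X)/J^{n+1}(W,X)$.

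\begin{proposition}\label{radical}
Let $W$ and $X$ be indecomposable and let $n\le d$ be a non-negative integer.
\begin{enumerate}
\item If $m\le n$ and $x:W\to X$ lies in $J^m\setminus J^{m+1}$, there is $y\in J^{n-m}$ with indecomposable target such that $yx\notin J^{n+1}$.
\item $p_n(W,X)=p_n(X,\tau^{-n}W)$.
\item $d$ is finite if and only if $\Lambda$ has finite representation type. In that case $J^d\ne0=J^{d+1}$, and the Auslander-Reiten quiver of $\calT$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Compose repeatedly with a suitable component of $\rho$, using Lemma~\ref{layers}.

(2) We have $p_1(W,X)=p_0(W,X^-)=p_0(W^+,X)$. For $1\le n\le d$, Lemma~\ref{layers} shows that $u$ and $\sigma$ induce an exact sequence
$$
0\to (J^{n-1}/J^n)(W,\tau X)\to (J^n/J^{n+1})(W,X^-)\to (J^{n+1}/J^{n+2})(W,X)\to0.
$$
On the free abelian group with basis the indecomposable objects, let $E$ be the operator $X\mapsto X^-$, which commutes with $\tau$. Define
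$$
F_0=1,\qquad F_1=E,\qquad F_{n+1}=F_nE-F_{n-1}\tau.
$$
Then $p_n(W,X)=p_0(W,F_nX)$ for $n\le d+1$. The adjoints of $E$ and $\tau$ for the symmetric form $p_0$ are $E\tau^{-1}$ and $\tau^{-1}$, so the adjoint of $F_n$ is $F_n\tau^{-n}$. This gives (2).

(3) In finite type $J$ is nilpotent, so $d$ is finite. Conversely let $d$ be finite. The functors $J^n(-,X)$ are finitely generated, so by Nakayama's lemma $F_{d+1}X=0$ if and only if $J^{d+1}(-,X)=0$. Consider the set of indecomposables $X$ with this property. It is non-empty: some $\omega$ between indecomposables lies outside $J^{d+1}$, and its target belongs to the set. It is closed under taking summands of $X^-$, because $F_{d+1}$ commutes with $E$ and has non-negative coefficients.

An indecomposable with a non-zero morphism to a member $X$ is joined to $X$ by a path of at most $d$ irreducible morphisms, and so is itself a member. By Lemma~\ref{connected} the set contains everything. Hence $J^{d+1}=0$ and the quiver is connected. Finally the quiver is locally finite and every vertex is within distance $d$ of a simple module, so it is finite.
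\end{proof}

In finite type the tree class of the quiver is a valued Dynkin diagram \cite{HPR}. If its Coxeter number is $c$, then $E$ has a positive $\tau$-invariant real eigenvector with eigenvalue $2\cos(\pi/c)$. The operator $F_n$ multiplies this vector by $\sin((n+1)\pi/c)/\sin(\pi/c)$, which first vanishes when $n=c-1$. Thus $h=c$.

\section{Indecomposable chains with a given last term}

Put $r=1+\lfloor4/d\rfloor$, so that $\ell(h)=r+3$. We will show that every object of $\calT$ is the last term of an indecomposable chain with $r+2$ terms. The chain is made by linking together the composites $Z^-\to Z\to Z^+$ for a sequence of indecomposables $Z$. Put
$$
(d_1,\dots,d_r)=
\begin{cases}(1,1,1,1,1)&d=1,\\ (2,1,2)&d=2,\\ (3,3)&d=3,4,\\ (5)&d\ge5.\end{cases}
$$
In each case $d_j\le d$ for all $j$.

\begin{definition}
Let $Z$ and $Z'$ be indecomposable. A \textit{step} from $Z$ to $Z'$ is a sequence of $r$ non-zero morphisms between indecomposables, leading from $\tau Z$ to $\tau^{-1}Z'$, of which the $j$th lies in $J^{d_j}$. The composite is allowed to be zero. A \textit{walk} is a sequence $Z_0,\dots,Z_N$ together with a step from each term to the next. Terms may be repeated.
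\end{definition}

\begin{proposition}\label{walk-chain}
Let $Z_0,\dots,Z_N$ be a walk and let $Z=\bigoplus Z_i$. There is a chain with $r+1$ terms, ending in $Z^+$, whose endomorphism ring is local.
\end{proposition}

\begin{proof}
\textit{Construction.}
Put $V_0=Z^-$ and $V_r=Z^+$. For $0<j<r$ let $V_j$ be the direct sum of the $j$th intermediate objects of the $N$ steps. Given $f:V_{j-1}\to V_j$, let $\overline f$ denote $f$, preceded by $u$ if $j=1$ and followed by $v$ if $j=r$. Subtracting 1 from the first entry of $(d_1,\dots,d_r)$, and then 1 from the last, gives
$$
(e_1,\dots,e_r)=(0,1,1,1,0),\quad(1,1,1),\quad(2,2)\quad\text{or}\quad(3).
$$
Define a filtration by sub-bimodules
$$
G_j^0=J^{e_j}(V_{j-1},V_j),\qquad G_j^{n+1}=J(V_j,V_j)\,G_j^n+G_j^n\,J(V_{j-1},V_{j-1}).
$$
It reaches zero after finitely many terms. For $g\in\overline{G_j^0}$ let the \textit{weight} $w(g)$ be the supremum of the $n$ with $g\in\overline{G_j^n}$. It is finite unless $g=0$. Here we regard a morphism between summands as a morphism between the sums.

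Number the morphisms of the walk consecutively as $g_0,\dots,g_{Nr-1}$, and say that $g_s$ goes from \textit{place} $s$ to place $s+1$. Thus place $ir$ indexes the summands $Z_i$, $Z_i^-$ and $Z_i^+$, and the other places index the intermediate objects. Each $g_s$ lies in the appropriate $\overline{G_j^0}$. Put $w_s=w(g_s)$ and $w_{Nr}=\infty$. Choose $\tilde g_s\in G_j^{w_s}$, a morphism between the summands at places $s$ and $s+1$, whose image under $f\mapsto\overline f$ is $g_s$. Let $f_j:V_{j-1}\to V_j$ be the sum of the $\tilde g_s$ with $s+1\equiv j\pmod r$. If $r=1$ our chain is
$$
Z^-\xrightarrow{\ \rho\sigma+f_1\ }Z^+,
$$
and if $r\ge2$ it is
$$
Z^-\xrightarrow{\binom{\sigma}{f_1}}Z\oplus V_1\xrightarrow{1\oplus f_2}\cdots\xrightarrow{1\oplus f_{r-1}}Z\oplus V_{r-1}\xrightarrow{(\rho,\,f_r)}Z^+.
$$

\textit{Equations for an endomorphism.}
Take an endomorphism of the chain, with components $a_0$ on $Z^-$ and $a_r$ on $Z^+$. We find $\theta\in\End(Z)$, and $a_j\in\End(V_j)$ for $0<j<r$, such that
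\begin{gather}
\sigma a_0\equiv\theta\sigma\quad\text{and}\quad a_r\rho\equiv\rho\theta\pmod{J^2},\label{theta}\\
\overline{a_jf_j}=\overline{f_ja_{j-1}}\qquad(1\le j\le r).\label{link}
\end{gather}

Suppose $r=1$, so that $a_1(\rho\sigma+f_1)=(\rho\sigma+f_1)a_0$ with $f_1\in J^3$. Since $\sigma u=0$ and $v\rho=0$ we get \eqref{link}. Composing only with $u$ gives $\rho\sigma a_0u\in J^4$, so $\sigma a_0u\in J^3$ by Lemma~\ref{layers}. Write $\sigma a_0u=cu$ with $c\in J^2$. Then $\sigma a_0-c=\theta\sigma$ for some $\theta$. Now $(a_1\rho-\rho\theta)\sigma\in J^3$, and Lemma~\ref{layers} gives the rest of \eqref{theta}.

Suppose $r\ge2$, and write the component on $Z\oplus V_j$ as $\left(\begin{smallmatrix}\theta_j&b_j\\ c_j&a_j\end{smallmatrix}\right)$. The inner squares say that the $\theta_j$ have a common value $\theta$, and that
$$
b_{j-1}=b_jf_j,\qquad c_j=f_jc_{j-1},\qquad a_jf_j=f_ja_{j-1}\qquad(1<j<r).
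$$
The two outer squares say that
\begin{align*}
\sigma a_0&=\theta\sigma+b_1f_1,& f_1a_0&=c_1\sigma+a_1f_1,\\
a_r\rho&=\rho\theta+f_rc_{r-1},& a_rf_r&=\rho b_{r-1}+f_ra_{r-1}.
\end{align*}
These equations give \eqref{link}. They also give \eqref{theta}, since $b_1f_1=b_{r-1}f_{r-1}\cdots f_1$ and $f_rc_{r-1}=f_r\cdots f_2c_1$ lie in $J^2$. Moreover each of the $2\times2$ matrices is triangular modulo $J$. For $r\ge3$ this is clear from the inner squares. For $r=2$ we have $c_1\sigma\in J^2$, so $c_1\in J$.

It is now enough to prove that $\theta,a_0,\dots,a_r$ are all invertible or all nilpotent.

\textit{The invertible matrix entries.}
Consider an entry $Z_l\to Z_i$ of $\theta$ and the corresponding block $Z_l^-\to Z_i^-$ of $a_0$. By \eqref{theta}, after changing the block by an element of $J$ the two belong to a morphism of Auslander-Reiten triangles. If the entry is invertible, this is an isomorphism of triangles. If not, the composite of the block with $\sigma$ lies in $J^2$, and so the block lies in $J$. The dual statements hold for $a_r$.

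Let $\Pi$ be the set of pairs of places $(s,t)$, with $s\equiv t\pmod r$, for which the entry from $t$ to $s$ is invertible. We mean the entry of $\theta$ if $r$ divides $s$, and otherwise that of the relevant $a_j$. Write $a_{st}$ for the corresponding block of any $a_j$. For places $s\equiv t$ less than $Nr$, equation \eqref{link} gives
\begin{equation}\label{entry}
\overline{a_{s+1,t+1}\,\tilde g_t}=\overline{\tilde g_s\,a_{st}}.
\end{equation}
Isomorphisms of intermediate objects and of Auslander-Reiten triangles preserve weight, while composition with an element of $J$ raises the filtration. So the right side of \eqref{entry} has weight $w_s$ if $(s,t)\in\Pi$, and greater weight otherwise. Likewise the left side has weight $w_t$ if $(s+1,t+1)\in\Pi$, and greater weight otherwise. If $t=Nr$ and $s<Nr$, then \eqref{entry} holds with zero on the left, so $(s,t)\notin\Pi$.

Consequently, if $(s,t)\in\Pi$ then $w_s\ge w_t$, and if in addition $w_s=w_t<\infty$ then $(s+1,t+1)\in\Pi$. Hence $(s,t)\in\Pi$ implies
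$$
(w_s,w_{s+1},\dots,w_{Nr})\ge(w_t,w_{t+1},\dots,w_{Nr})
$$
in the lexicographic order. Since $\infty$ occurs exactly at the end of each sequence, this defines a total order on the places. With respect to it, $\theta$ and all the $a_j$ are block triangular modulo $J$. Finally, taking $s=t$ in \eqref{entry} shows that $(s,s)\in\Pi$ if and only if $(s+1,s+1)\in\Pi$. So the diagonal blocks are either all invertible or all in $J$, as required.
\end{proof}

We next show that there are enough walks.

\begin{proposition}\label{walks}
\begin{enumerate}
\item For each indecomposable $Z$ there is a walk with one or two steps from $Z$ to $\tau^{-1}Z$.
\item If $d=\infty$, there is a walk from any indecomposable to any other.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition~\ref{radical}(1) there are indecomposables $\tau Z=U_0,U_1,\dots,U_r$ with $p_{d_j}(U_{j-1},U_j)\ne0$. By Proposition~\ref{radical}(2) we also have $p_{d_j}(U_j,\tau^{-d_j}U_{j-1})\ne0$. If $r=2$, we obtain a step $\tau Z\to U_1\to\tau^{-2}Z$ from $Z$ to $\tau^{-1}Z$. In the other cases $(d_1,\dots,d_r)$ is a palindrome with sum 5. The $U_j$ give a step from $Z$ to $\tau U_r$, and applying $\tau^2$ to
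$$
U_r\to\tau^{-d_r}U_{r-1}\to\cdots\to\tau^{-5}U_0
$$
gives a step from $\tau U_r$ to $\tau^{-1}Z$.

(2) Write $X\leadsto X'$ if there is a walk from $X$ to $X'$. This relation is transitive and is preserved by the shift. If $J^5(X,X')\ne0$ there is a step from $X$ to $\tau^2X'$, so $X\leadsto X'$ by (1). Applying this to $\omega$, and using (1) again, we get $X\leadsto X[1]$.

If there is an irreducible morphism $X\to X'$, then there is an irreducible morphism $x:\tau X'\to X$. By Proposition~\ref{radical}(1) we have $yx\ne0$ for some $y\in J^5$. The morphism $\omega:\tau X'\to\tau^2X'[1]$ factors through $yx$, so $J^5(X,\tau^2X'[1])\ne0$ and $X\leadsto X'[1]$.

If there is a non-zero morphism $X\to X'$, then either it lies in $J^5$, or there is a path of at most four irreducible morphisms from $X$ to $X'$. In both cases we conclude that $X\leadsto X'[4]$. For arbitrary $X$ and $X'$, apply this to a sequence of $L$ non-zero morphisms from $X$ to $X'[-4L]$, as provided by Lemma~\ref{connected}.
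\end{proof}

\begin{theorem}\label{last-term}
Every object $Y$ of $\calT$ is the last term of infinitely many pairwise non-isomorphic indecomposable chains with $r+2$ terms.
\end{theorem}

\begin{proof}
Write $Y=Y_1\oplus\cdots\oplus Y_n$ with the $Y_l$ indecomposable. We first find a walk $Z_0,\dots,Z_N$, distinct indices $i(1),\dots,i(n)$, and non-zero morphisms $y_l:Z_{i(l)}^+\to Y_l$. If $d=\infty$, Proposition~\ref{walks} gives a walk visiting $\tau Y_1,\dots,\tau Y_n$ at distinct times, and we take $y_l=v$.

Suppose that $d$ is finite. If no object in the $\tau$-orbit of $X$ has a non-zero morphism to $Y_l$, the Auslander-Reiten triangles show that the same is true of the neighbouring orbits. The quiver is connected, so it would be true of the orbit of $Y_l$ itself, which is absurd. Thus every orbit contains an object with a non-zero morphism to $Y_l$. Orbits are finite and $(\tau^{-i}Z_0)^+=\tau^{-i}(Z_0^+)$, so a walk that goes $n$ times around the orbit of any $Z_0$ will do. Such a walk exists by Proposition~\ref{walks}(1).

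Extend the chain of Proposition~\ref{walk-chain} by the morphism $Z^+\to Y$ whose only non-zero components are the $y_l$. Let $e$ be an idempotent endomorphism of the extended chain. Replacing $e$ by $1-e$ if necessary, we may assume that it vanishes on the first $r+1$ terms. Each entry $Y_l\to Y_m$ of its last component then kills $y_l$, and so lies in $J$. Hence $e=0$, and the chain is indecomposable. Prolonging the walk makes $Z^+$ arbitrarily large.
\end{proof}

\section{An application: complexes with prescribed homology}

We now return to complexes, and start with the more general of our two statements.

\begin{theorem}\label{truncation}
Let $\Lambda$ be a connected self-injective algebra of radical length at least 3. Let $D$ be a non-zero object of $D^b(\Lambda\text{-mod})$ with homology in degrees $0,\dots,b$.
\begin{enumerate}
\item If $D$ has no non-zero perfect summand, there are infinitely many pairwise non-isomorphic indecomposable perfect complexes $C$ in degrees $0,\dots,b+\ell(h)-1$ with $t_{\le b}C\cong D$.
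\item If $D$ has a non-zero perfect summand and $D\cong t_{\le b}C$ with $C$ indecomposable and perfect, then $D\cong C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $P$ be a projective resolution of $D$ in degrees $\ge0$, so that $t_{\le b}P\cong D$. Take one of the chains of Theorem~\ref{last-term} ending in $X_b(P)$. It has $r+2=\ell(h)-1$ terms. Apply Lemma~\ref{chains}(2) and write the resulting complex as a direct sum of indecomposable complexes. Exactly one summand $C$ has $X_i(C)\ne0$ for some $i\ge b$, and its chain in degrees $\ge b$ is the given one. For each of the other summands $K_b$ is projective, so its truncation is a perfect summand of $D$, and hence is zero in the derived category. Thus $t_{\le b}C\cong D$. As $C$ is not contractible, it is minimal and is indecomposable in the homotopy category. Non-isomorphic chains give non-isomorphic complexes.

(2) Let $Q$ be a non-zero perfect summand of $D$, taken minimal, so that it lies in degrees $\le b$. The cone of $C\to t_{\le b}C$ has homology only in degrees $\ge b+2$, and so receives no non-zero morphism from $Q$. The inclusion of $Q$ therefore lifts to a split monomorphism $Q\to C$. Hence $C\cong Q$, and $D\cong t_{\le b}Q=Q$.
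\end{proof}

Taking $D=\bigoplus M_i[i]$, we see that any modules $M_0,\dots,M_b$ without projective summands occur together as $H_0,\dots,H_b$ of an indecomposable perfect complex. For a single module we can also control the position in the quiver.

\begin{theorem}\label{main}
Let $\Lambda$ be a connected self-injective algebra of radical length at least 3, and let $M$ be a non-zero module. Then $M$ is the degree zero homology of an indecomposable perfect complex if and only if $M$ is indecomposable projective or has no non-zero projective summand. In the second case $M\cong H_0(C)$ for infinitely many pairwise non-isomorphic indecomposable perfect complexes $C$ that lie on the rim and have length at most $\ell(h)$. In particular length 8 always suffices, and length 4 suffices in infinite representation type.
\end{theorem}

\begin{proof}
Theorem~\ref{truncation}(1) with $b=0$ shows that the condition is sufficient. It is necessary because a projective summand of $H_0(C)$ lifts to the cycles and, being injective, splits off from $C$.

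If $M$ has no projective summand, we have infinitely many indecomposable complexes in degrees $0,\dots,\ell(h)-1$ with zero homology $M$. A component contains only finitely many complexes in these degrees \cite[Corollary 4.1]{Web}, and only finitely many components contain a projective module. So our complexes meet infinitely many components that contain no projective module. In such a component, write one of our complexes as $C(n)$ with $C(0)$ on the rim. By \cite[Proposition 3.7]{Web}, the composition factors of $H_i(C(0))$ are among those of $H_i(C(n))$. Hence $C(0)$ also lies in degrees $0,\dots,\ell(h)-1$. Since it has no homology in negative degrees, \cite[Theorem 3.8(1)]{Web} gives $H_0(C(0))\cong H_0(C(n))\cong M$.
\end{proof}

At most one of the complexes just constructed has length 2. By Theorem~\ref{diagram}, every module without projective summands is therefore a direct summand of a stabilization module.

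\section{The bound on the length is best possible}

For finite $h$ our examples are Nakayama algebras with many simple modules. We show that a shorter complex cannot link two modules lying on opposite sides of the stable Auslander-Reiten quiver.

\begin{theorem}\label{sharp}
Let $k$ be algebraically closed and let $3\le h\le\infty$. There is a connected self-injective $k$-algebra with this value of $h$, and a direct sum $M$ of two non-projective simple modules, such that $M$ is not a homology module of any indecomposable perfect complex of length less than $\ell(h)$.
\end{theorem}

\begin{proof}
First let $h=\infty$. Take the quiver with two vertices and two arrows $x,y$ in each direction, with relations $x^2=y^2=xy-yx=0$. The algebra is self-injective of infinite type. Its non-projective indecomposable modules have radical square zero and are representations of one of the two Kronecker subquivers, so their socles are isotypic. Let $M=S_0\oplus S_1$ be the sum of the two simple modules. Every morphism in $\calT$ starting at $M$ is then the direct sum of one starting at $S_0$ and one starting at $S_1$.

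If $C$ lies in degrees $0,1,2$, the three vertices of the triangle on $X_1(C)\to X_0(C)$ are shifts of the three homology modules of $C$, by \eqref{triangle}. If one of these modules is $M$, the triangle is the direct sum of two non-zero triangles. The chain of $C$ then decomposes, and so does $C$ by Lemma~\ref{chains}(1).

Now let $h$ be finite. Let $\Lambda$ be the path algebra of an oriented cycle with $n$ vertices modulo the paths of length $h$, where $n$ is even and large. It is well known that $\calT$ is the orbit category $\calD/\tau^n$, where $\calD=D^b(kA_{h-1})$, and that the indecomposables of $\calD$ form the mesh category of $\ZZ A_{h-1}$ \cite{Hap}. Give them integer \textit{positions} so that each arrow raises position by 1. Then $\tau$ lowers position by 2, the shift raises it by $h$, and a non-zero morphism between indecomposables raises it by an amount between $0$ and $h-2$. In particular $d=h-2$. In $\calT$, positions are taken modulo $2n$.

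Let $R=kA_{h-1}\otimes kA_r$, with linear orientations. This algebra is derived equivalent to a hereditary category. That is clear if $r=1$. For $h=5$ it has Dynkin type $E_8$, and for $h=3,4,6$ it is derived equivalent to the coherent sheaves on a weighted projective line of type $(2,3,6)$ or $(2,4,4)$; see \cite{KLM}. So there is a bound on the width of the homology of the indecomposable objects of $D^b(R)$ (see \cite{ZH}). A chain with $r$ terms in $\calD$ can be represented by chain maps between bounded complexes of projectives, that is, by a complex of $R$-modules. Decomposing this complex in $D^b(R)$, we obtain a number $c$, depending only on $h$, with the following property.
\begin{itemize}
\item[$(*)$] Every chain with $r$ terms in $\calD$ is a direct sum of chains, each of which involves only positions in some interval of length $c$.
\end{itemize}

Take $n>c+4h$, and let $M=S\oplus\tau^{n/2}S$ with $S$ simple. Suppose that $C$ is an indecomposable perfect complex in degrees $0,\dots,r+1$ with $H_j(C)\cong M$. Its chain $X_r\to\cdots\to X_0$ has $r+1$ terms, and we put $X_{r+1}=X_{-1}=0$. Normalize positions so that the two summands of $Y=M[j]$ are at $0$ and $n$. Apply $\Hom$ from each of these summands to the triangle
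$$
Y\to X_j\to X_{j-1}\to Y[1].
$$
We see that the chain involves a position in $[0,2h]$ and a position in $[n,n+2h]$.

Write $X_j\to X_{j-1}$ as the direct sum of an isomorphism and a radical morphism. Each indecomposable summand of the source of the radical part receives a non-zero morphism from $Y$, and each one of the target has a non-zero morphism to $Y[1]$. So none of them has its position in either of the arcs
$$
I_0=[h+1,n-1],\qquad I_1=[n+h+1,2n-1].
$$

Fix decompositions of the $X_i$ into indecomposables, and restrict the chain to $I_0$ by deleting the summands at other positions. Restriction respects composition, and the result may be regarded as a chain in $\calD$. In it $X_j\to X_{j-1}$ has become an isomorphism, so it comes from a chain with $r$ terms by repeating a term or adding a zero at one end. By $(*)$ it has an idempotent endomorphism that restricts to the identity on the first $h$ positions of $I_0$ and to zero on the last $h$. In the same way, the restriction to $I_1$ has an endomorphism that is zero on the first $h$ positions and the identity on the last $h$.

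Take these two endomorphisms, together with the identity on $[-h,2h]$ and zero on $[n-h,n+2h]$. They agree on the overlaps. Each matrix entry of an endomorphism, and each entry of a commutativity condition, involves at most $h-1$ consecutive positions, and these lie within one of the four arcs. The four pieces therefore combine to an endomorphism of the chain of $C$. It is neither nilpotent nor invertible, contrary to Lemma~\ref{chains}(1). Hence $M$ does not occur in length at most $r+2=\ell(h)-1$.
\end{proof}

\end{document}
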